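\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\OO{\mathcal{O}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cW{\mathcal{W}}
\def\mm{\overline{\mathcal{M}}}
\def\bM{\mathbf{M}}
\def\bmm{\overline{\mathbf{M}}}
\def\Pc{\mathfrak{Pic}}
\def\PP{\mathbf{P}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\CC{\mathbb{C}}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Families of abelian varieties over $\cM_g$]{The classification of families of abelian varieties over the moduli space of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
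\maketitle

The universal Jacobian acquires pluricanonical forms well before the moduli space of curves does. Farkas and Verra \cite{FV} showed that the universal Picard variety $\Pc^g_g$ of degree $g$ over $\cM_g$ is unirational for $g\leq 9$, and that its Kodaira dimension is $0$ for $g=10$, $19$ for $g=11$ and $3g-3$ for $g\geq 12$. The same Kodaira dimensions were found for $\Pc_g^d$ by Bini, Fontanari and Viviani \cite{BFV} when $\gcd(d+1-g,2g-2)=1$, and by Casalaina-Martin, Kass and Viviani \cite{CMKV} for every $d$. There are many other families of abelian varieties over $\cM_g$. One can form fibre products, multiply together the Prym varieties of all covers of a given type, or twist by a finite quotient of the mapping class group. In this paper we compute the Kodaira dimension of \emph{every} non-constant family of abelian varieties over $\cM_g$, for all $g\geq 4$.

We work over $\CC$ and assume $g\geq 4$. A \emph{family over $\cM_g$} is a smooth projective morphism $f:X\rightarrow U$ with connected fibres, where $U$ is an open subset of the locus of curves without automorphisms whose complement in $\cM_g$ has codimension at least $2$. Any smooth projective family with connected fibres over the moduli stack restricts to one of these. We speak of a \emph{family of abelian varieties} if the fibres are isomorphic to abelian varieties. No section is required, and the dimension and the polarization type of the fibres are arbitrary. We write $\kappa(X)$ for the Kodaira dimension of a smooth projective model of $X$. Iitaka's easy addition gives $\kappa(X)\leq 3g-3$ whenever the fibres have trivial canonical bundle.

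\begin{theorem}\label{main}
Let $X\rightarrow U$ be a family of abelian varieties over $\cM_g$, where $g\geq 4$. Then either $\kappa(X)=3g-3$, or there is an isomorphism over $U$
$$X\cong A\times \Pc_g^{d_1}\times_U\cdots\times_U \Pc_g^{d_r},$$
for a fixed abelian variety $A$, an integer $r\geq 0$ and degrees $d_1,\ldots,d_r\in \ZZ$.
\end{theorem}

The factor $A$ does not affect the Kodaira dimension, and $r=0$ is the case of a constant family. The classification is therefore completed by the following result.

\begin{theorem}\label{products}
For $g\geq 4$ and $r\geq 1$, the Kodaira dimension $\kappa(g,r)$ of the fibre product $\Pc_g^{d_1}\times_U\cdots\times_U \Pc_g^{d_r}$ does not depend on the degrees, and the fibre product is unirational whenever $\kappa(g,r)=-\infty$. The values are as follows:
\begin{center}
\begin{tabular}{l|ccccccccc}
$g$ & $4$&$5$&$6$&$7$&$8$&$9$&$10$&$11$&$\geq 12$\\ \hline
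$\kappa=-\infty$ for $r\leq$ &$3$&$2$&$2$&$1$&$1$&$1$&--&--&--\\
$\kappa=0$ for $r=$ &$4$&$3$&--&$2$&--&--&$1$&--&--\\
$\kappa=19$ for $r=$ &--&--&--&--&--&--&--&$1$&--\\
$\kappa=3g-3$ for $r\geq$ &$5$&$4$&$3$&$3$&$2$&$2$&$2$&$2$&$1$
\end{tabular}
\end{center}
\end{theorem}

The case $r=1$ is the known one, and we quote it. For $(g,r)=(4,4),(5,3),(7,2)$ one obtains varieties of Kodaira dimension zero, of dimensions $25$, $27$ and $32$, which play the role that the universal Jacobian plays in genus $10$. Taken together, the two theorems say that a non-constant family of abelian varieties has maximal Kodaira dimension unless it belongs to one of fifteen explicit types. For $8\leq g\leq 11$ the universal Jacobians, times a constant factor, are the only exceptions, and for $g\geq 12$ there are none. The bound $g\geq 4$ in Theorem \ref{main} is sharp, see Remark \ref{genus3}.

For $g\geq 7$ the fibres need not be abelian varieties. If they have trivial canonical bundle, then $f_*\omega_{X/U}\cong\lambda^{\otimes r}$ for an integer $r$, which we call the \emph{Hodge degree} of the family.

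\begin{theorem}\label{cy}
Let $X\rightarrow U$ be a non-isotrivial family over $\cM_g$ whose fibres have trivial canonical bundle, where $g\geq 7$. Then its Hodge degree $r$ is positive, and $\kappa(X)$ equals either $3g-3$ or $\kappa(g,r)$. In particular, $\kappa(X)=3g-3$ whenever $g\geq 12$.
\end{theorem}

Let us outline the proofs. The Hodge bundle $f_*\omega_{X/U}$ extends to a nef class $L$ on $\mm_g$. In Theorem \ref{extension} we show that sections of multiples of
$$L+13\lambda-(2-\theta)\delta_0-5\delta_1-2\sum_{i\geq 2}\delta_i$$
give holomorphic pluricanonical forms on every smooth model of $X$. Here $\theta\in[0,\frac12]$ depends only on how the family degenerates at the general point of $\Delta_0$. Since $X$ has no modular compactification in general, we argue with valuations. The main input is a weighted Reid--Tai inequality for automorphisms of stable curves, Lemma \ref{age}.

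For abelian fibres, everything then depends on the monodromy of a non-separating Dehn twist. If it is not unipotent, we prove that one can take $\theta=\frac12$. The relevant slope is then $\frac{26}{3}$, which exceeds the slope of $\mm_g$ for every $g\geq 4$, so $\kappa(X)$ is maximal. If it is unipotent, the braid relations force the family to be a product of universal Jacobians and a constant factor. In that case the relevant slope is $\frac{13+r}{2}$, and this leads to the table.

The reduction to a slope inequality is the idea of \cite{FV} and \cite{BFV}. For fibre powers of the universal abelian variety over $\mathcal A_g$, it was carried out by S.~Ma \cite{SMa} and by Poon, Salvati Manni and Sankaran \cite{PSS}. Our age estimate follows the pattern of \cite{HM} and \cite{Lu}, and Lemma \ref{orders} is a local form of the canonical bundle formula. Rigidity theorems for families of abelian varieties and local systems over moduli spaces of curves are due to Farb \cite{Fa}, to Kaufmann, Salter, Zhang and Zhong \cite{KSZZ}, and to Morris \cite{Mo}. In particular, \cite[Proposition 6.14]{Mo} analyses representations in which a Dehn twist has a logarithm of square zero. We give a short proof of the statement of this kind that we need, Proposition \ref{unipotent}, without claiming priority for it. We do not know whether Theorem \ref{cy} holds for $g=4,5,6$.

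\section{An age inequality for automorphisms of stable curves}

We write $\bM_g\subset\bmm_g$ for the moduli stacks and $\cM_g\subset\mm_g$ for the coarse spaces. Divisor classes are rational classes on the stack, so $K_{\bmm_g}=13\lambda-2\delta$ with $\delta=\delta_0+\cdots+\delta_{[g/2]}$. The notation $D\geq D'$ means that $D-D'$ is $\QQ$-effective.

If a linear map $\sigma$ of finite order has eigenvalues $\exp(2\pi i q_j)$ with $0\leq q_j<1$, its \emph{age} is $\sum_j q_j$. If $\sigma$ permutes the summands of $V_1\oplus\cdots\oplus V_\ell$ cyclically, then
\begin{equation}\label{cyclic}
\age(\sigma)=\frac{\ell-1}{2}\dim V_1+\age(\sigma^\ell|V_1).
\end{equation}

Let $C$ be a stable curve of genus $g$. For a component $Z$ of its normalization, let $D_Z\subset Z$ be the set of points lying over nodes, and put $Q_Z:=H^0(Z,2K_Z+D_Z)$. We choose coordinates on the versal deformation space $\Def(C)$ which linearize the action of $\mathrm{Aut}(C)$ and include a smoothing parameter $t_p$ for each node $p$. We assign to $p$ the weight
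$$\gamma_p:=\begin{cases}\frac12 & \text{if $p$ is non-separating},\\ 4 & \text{if $p$ cuts off a subcurve of arithmetic genus $1$},\\ 1 & \text{otherwise}.\end{cases}$$

Let $\sigma\in\mathrm{Aut}(C)$, and let $O$ be a $\sigma$-orbit of nodes, of length $\ell_O$ and weight $\gamma_O$. Define $x_O\in(0,1]$ by $(\sigma^{\ell_O})^*t_p=\exp(2\pi i x_O)\,t_p$ for $p\in O$. If $\sigma^{\ell_O}$ preserves the two branches at $p$ and acts on their cotangent lines by $\exp(2\pi iy)$ and $\exp(2\pi iy')$, then $x_O\equiv y+y' \bmod \ZZ$. If it exchanges the branches and its square acts trivially on these lines, then $x_O=1$. We set
$$\Phi(\sigma):=\age\Bigl(\sigma^*\Big|\bigoplus_Z Q_Z\Bigr)+\sum_O\Bigl(\frac{\ell_O-1}{2}+\gamma_O\,x_O\Bigr).$$

\begin{lemma}\label{age}
If $g\geq 4$ and $\sigma\neq \mathrm{id}$, then $\Phi(\sigma)\geq 1$.
\end{lemma}

\begin{proof}
We use \cite[Proposition 3]{HM}: a non-trivial automorphism of a smooth curve of genus at least $2$ whose age on quadratic differentials is less than $1$ is a hyperelliptic involution in genus $2$ or $3$, or a bielliptic involution in genus $2$. The age is $0$ for the hyperelliptic involution in genus $2$, and $\frac12$ in the other two cases.

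Assume that $\Phi(\sigma)<1$. Then $C$ is singular. Moreover $\sigma$ either fixes all nodes, or exchanges exactly two of them, which we call the \emph{moved} nodes.

\smallskip
\noindent\emph{Step 1: $\sigma$ preserves each component.} Suppose that the orbit of $Z$ has length $\ell\geq 2$. By (\ref{cyclic}), $\dim Q_Z\leq 1$. A point of $D_Z$ lies either over a moved node, or over a fixed node joining $Z$ to $\sigma(Z)$, in which case $\ell=2$. If all points of $D_Z$ are of the second kind, then $C=Z\cup\sigma(Z)$ and $3g-3=2\dim Q_Z+\#D_Z\leq 6$, which is impossible.

Hence there are moved nodes. They contribute at least $\frac12$, so $Q_Z=0$ and $Z$ is rational with $\#D_Z=3$. The moved nodes have only four branches, so $\ell=2$ and $Z$ meets $\sigma(Z)$ in one or two fixed nodes. If there is one, then $C=Z\cup\sigma(Z)$ has genus $2$. If there are two, then $\sigma^2$ fixes the three points of $D_Z$ and is the identity on $Z$. Both fixed nodes then have $x_O=1$, and $\Phi(\sigma)\geq 1$.

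\smallskip
\noindent\emph{Step 2: the action on a component.} Call $Z$ \emph{active} if $\sigma|_Z\neq\mathrm{id}$, and put $a_Z:=\age(\sigma^*|Q_Z)$. The orbits of $\sigma$ in $D_Z$ have length $\ell\in\{1,2,4\}$. For each orbit, let $\exp(2\pi iy)$, with $0\leq y<1$, be the action of $\sigma^\ell$ on the cotangent line at one of its points. The exact sequence
$$0\rightarrow H^0(2K_Z)\rightarrow Q_Z\rightarrow \bigoplus_{x\in D_Z}T_x^\vee Z\rightarrow H^1(2K_Z)\rightarrow 0$$
gives
$$a_Z=\age\bigl(\sigma^*|H^0(2K_Z)\bigr)-\age\bigl(\sigma^*|H^1(2K_Z)\bigr)+\sum_{\text{orbits}}\Bigl(\frac{\ell-1}{2}+y\Bigr).$$
Suppose that $Z$ is active. If $Z$ is rational, the first two terms add up to $-1$, and $D_Z$ contains a free orbit. If $Z$ is elliptic and $\sigma$ acts on $H^0(K_Z)$ by $\exp(2\pi iy_0)$ with $0\leq y_0<1$, they add up to $\{2y_0\}-y_0$, and an orbit of length $\ell$ has $y=\{\ell y_0\}$; here braces denote fractional parts. For an involution, each orbit contributes $\frac12$. Since $D_Z\neq\emptyset$, the condition $a_Z<1$ leaves the following possibilities.
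\begin{itemize}
\item[(a)] $\sigma|_Z$ is an involution and $a_Z=0$. Either $Z$ is rational and $D_Z$ consists of two orbits, or $Z$ is elliptic, $y_0=\frac12$ and $D_Z$ is one orbit.
\item[(b)] $\sigma|_Z$ is an involution and $a_Z=\frac12$. Either $Z$ is rational with three orbits, or elliptic with $y_0=\frac12$ and two orbits, or elliptic with $y_0=0$ and one orbit, or of genus $2$ with the hyperelliptic involution and one orbit.
\item[(c)] $Z$ is elliptic, $\sigma|_Z$ has order $3$, $4$ or $6$, the set $D_Z$ is one point, and $a_Z\geq\frac13$.
\item[(d)] $Z$ is elliptic, $\sigma|_Z$ has order $4$ and $a_Z=\frac34$. The set $D_Z$ consists of two fixed points with $y=\frac14$, or of one orbit of length $2$.
\item[(e)] $Z$ is rational, $D_Z$ contains an orbit of length $4$, and $a_Z\geq\frac12$.
\end{itemize}

\smallskip
\noindent\emph{Step 3: the action on the nodes.} Suppose that $p$ is a moved node. Each component through $p$ is active, has a non-trivial orbit in $D_Z$ and satisfies $a_Z<\frac12$, so it is of type (a). Thus $\sigma^2$ is the identity near $p$, and the orbit of $p$ contributes at least $\frac12+\frac12$. It follows that no node is moved.

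Every non-trivial orbit in $D_Z$ is now the pair of branches of a node, which excludes (e). As $g\geq 4$, the set $D_Z$ is never just the pair of branches of one node. Non-trivial orbits therefore occur only in cases (a) and (b), where the corresponding node has $x_O=1$ and contributes $\frac12$. This forces $a_Z=0$, and $Z$ is then the normalization of a nodal elliptic tail. So each active component is of one of three kinds, with $y$ now referring to the points where it meets the rest of $C$:
\begin{itemize}
\item[(T)] a smooth or nodal elliptic tail, with either $y=\frac12$, or $a_Z\geq\frac13$ and $y\in\frac14\ZZ\cup\frac16\ZZ$;
\item[(B)] an elliptic curve attached at two fixed points, with $(y,a_Z)=(\frac12,\frac12)$ or $(\frac14,\frac34)$;
\item[(G)] a curve of genus $2$ attached at one point, with $(y,a_Z)=(\frac12,\frac12)$.
\end{itemize}

\smallskip
\noindent\emph{Step 4: conclusion.} Suppose that $Z$ is of kind (T). Since $g\geq 4$, its neighbour $Z'$ is inactive or of kind (B). The node joining them has weight $4$. If $y=\frac12$, then $x_O\geq\frac14$ and $\Phi(\sigma)\geq 1$. Otherwise $a_Z\geq\frac13$. If $Z'$ is inactive, then $x_O\geq\frac16$ and $\Phi(\sigma)\geq\frac13+\frac46$. If $Z'$ is of kind (B), then $x_O\geq\frac1{12}$ and $\Phi(\sigma)\geq\frac13+\frac12+\frac4{12}$. So kind (T) does not occur.

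Components of kinds (B) and (G) have $a_Z\geq\frac12$, so there is exactly one active component, and $x_O=y$ at each of its nodes. In case (G) we get $\Phi(\sigma)\geq\frac12+\frac12$. In case (B) we get $\Phi(\sigma)\geq\frac12+2\cdot\frac14$ or $\Phi(\sigma)\geq\frac34+2\cdot\frac18$. Each of these is a contradiction.
\end{proof}

We now restate the lemma in terms of valuations. Let $v=\ord_E$ be a divisorial valuation of $\CC(\cM_g)$, where $E$ is a prime divisor on a smooth birational model $Y\rightarrow\mm_g$. Near a general point of $E$, choose coordinates $(t,u)=(t,u_1,\ldots,u_{3g-4})$ with $E=\{t=0\}$, and let $C$ be the stable curve corresponding to this point. The locus $t\neq 0$ parametrizes smooth curves without automorphisms, and its monodromy in the cover $\Def(C)\rightarrow \Def(C)/\mathrm{Aut}(C)$ is an element $\sigma\in\mathrm{Aut}(C)$, of order $k$ say. After the base change $t=\tau^k$ we obtain a holomorphic lift $\psi$ to $\Def(C)$, satisfying
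$$\psi(e^{2\pi i/k}\tau,u)=\sigma\,\psi(\tau,u).$$
For a function $h$ on $\Def(C)$ put $v(h):=\frac1k\ord_\tau(\psi^*h)$. Since the point of $E$ is general, $v(t_p)>0$ for all nodes $p$ of $C$. If $\Omega$ generates $K_{\Def(C)}+\delta$, put
$$d(v):=\frac1k\ord_\tau\Bigl(\psi^*\Omega\Big/\frac{dt}{t}\wedge du\Bigr)\geq 0.$$

\begin{proposition}\label{valuation}
If $v\neq\ord_{\Delta_0}$, then $d(v)+\sum_p\gamma_p\,v(t_p)\geq 1$.
\end{proposition}

\begin{proof}
Suppose first that $\sigma=\mathrm{id}$. Then $d(v)+\sum_pv(t_p)-1$ is the order of vanishing along $E$ of the Jacobian of $\psi$. If this order is positive, the claim follows from $\gamma_p\geq\frac12$. If it is zero, then $E$ maps onto a divisor of $\mm_g$ other than $\Delta_0$, so all $\gamma_p\geq 1$ and the claim follows again.

Now let $\sigma\neq\mathrm{id}$, and choose a frame of $\Omega^1_{\Def(C)}(\log\delta)$ consisting of eigenvectors of $\sigma^*$. The forms $d\tau/\tau$ and $du_j$ are invariant under rotation of $\tau$. Hence an eigenvector with eigenvalue $\exp(2\pi iq)$, where $0\leq q<1$, pulls back to a logarithmic form divisible by $\tau^{kq}$. Thus $d(v)$ is at least the age of $\sigma^*$ on the fibre of $\Omega^1_{\Def(C)}(\log\delta)$ at the origin. This fibre is an extension of the permutation representation spanned by the forms $dt_p/t_p$ by $\bigoplus_ZQ_Z$. Similarly, the action of $\sigma^{\ell_O}$ together with $v(t_p)>0$ gives $\ell_O\,v(t_p)\geq x_O$ for $p\in O$. The sum in the statement is therefore at least $\Phi(\sigma)$, and Lemma \ref{age} applies.
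\end{proof}

\section{The Hodge class and the extension of pluricanonical forms}

In this section $f:X\rightarrow U$ is a family over $\cM_g$ whose fibres have dimension $n$ and trivial canonical bundle. Put $\cL:=f_*\omega_{X/U}$, so that $\omega_X=f^*(\omega_U\otimes\cL)$. Since $\mathrm{Pic}(U)=\mathrm{Pic}(\bM_g)=\ZZ\lambda$ by \cite{AC}, we have $\cL\cong\lambda^{\otimes r}$. The bundle $\cL$ carries the Hodge metric $\|\eta\|^2=|\int\eta\wedge\bar\eta|$.

The complement of $U$ in the smooth stack $\bM_g$ has codimension at least $2$. Hence $\pi_1(U)$ is the mapping class group $\Mod_g$, and the variations of Hodge structure attached to $f$ extend over $\bM_g$ \cite[\S 9]{G}. The local monodromies at the boundary are given by Dehn twists and are quasi-unipotent. After extracting roots of the parameters $t_p$ they become unipotent, and $\cL$ has a canonical extension. This extension commutes with pull-back, and over a disc the Hodge norm of a generator is bounded above and below by powers of $|\log|t||$, see \cite{S}. In this way we obtain a $\QQ$-divisor class
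$$L=r\lambda-\sum_{i=0}^{[g/2]}b_i\delta_i$$
on $\bmm_g$. A multivalued local generator of $L$ is $\eta_0\prod_pt_p^{b_{i(p)}}$, where $\eta_0$ generates $\lambda^{\otimes r}$ and $i(p)$ is the type of the node $p$.

By the semipositivity theorem (\cite{Ka}, \cite{FF}), applied on a generically finite cover with unipotent local monodromies, $L$ is nef. Intersecting with one-dimensional boundary strata \cite[Theorem 2.1]{GKM} gives $r-12b_0+b_1\geq 0$ and $0\leq b_i\leq 2b_0$ for $i\geq 1$. In particular,
\begin{equation}\label{nef}
0\leq b_i\leq 2b_0\quad (i\geq 1),\qquad 0\leq 10\,b_0\leq r.
\end{equation}

Let $\xi$ be a non-zero rational section of $(\omega_U\otimes\cL)^{\otimes m}$, which we also view as a rational $m$-canonical form on $X$. For a divisorial valuation $w$ of $\CC(X)$ put
$$A_w(\xi):=1+\frac1m\ord_w(\xi).$$
Thus $\xi$ is holomorphic on a smooth projective model of $X$ if and only if $A_w(\xi)\geq 1$ for all $w$. For $v=\ord_E$ as in Section 1, let $\eta$ be a multivalued generator of the pull-back of $L$ near a general point of $E$. We write
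$$\xi=h\cdot\Bigl(\frac{dt}{t}\wedge du\wedge\eta\Bigr)^{\otimes m}\quad\text{and put}\quad A_v(\xi):=\frac1m\ord_t(h).$$

Recall that the restriction of $w$ to $\CC(\cM_g)$ is either trivial or a positive integer multiple of a divisorial valuation. We denote by $\cW$ the possibly empty set of those $w$ whose restriction is exactly $\ord_{\Delta_0}$. These correspond to the components of multiplicity one over $\Delta_0$ in models of $X$.

\begin{lemma}\label{orders}
If $w$ restricts to $e\cdot v$, then
$$A_w(\xi)=e\,A_v(\xi)+c(w),$$
where $c(w)\geq 0$ does not depend on $\xi$. If $w\in\cW$, then $c(w)\in b_0+\ZZ$.
\end{lemma}

\begin{proof}
Realize $w$ by a divisor $W$ on a smooth projective model $X'\rightarrow Y$ of $f$, so that $W$ dominates $E$. Near a general point of $W$ there are coordinates $(z_0,u,z_1,\ldots,z_n)$ with $t=z_0^e$. On the fibres,
$$\eta=z_0^{c}\cdot(\text{unit})\cdot dz_1\wedge\cdots\wedge dz_n$$
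for some $c=c(w)\in\QQ$, and the formula follows. Integrating $\eta\wedge\bar\eta$ over a polydisc in the variables $z_1,\ldots,z_n$ shows that $|z_0|^{2c}$ is at most a constant times $\|\eta\|^2$. This norm grows at most like a power of $|\log|z_0||$, so $c\geq 0$. If $w\in\cW$, then $\eta=t^{b_0}\eta_0$ with $\eta_0$ a rational section of $\cL$, so $c(w)-b_0$ is an integer.
\end{proof}

For $\theta\in\QQ$ we define
$$K_\theta:=13\lambda-(2-\theta)\delta_0-5\delta_1-2\sum_{i\geq 2}\delta_i.$$

\begin{theorem}\label{extension}
Let $0\leq\theta\leq\frac12$, and assume that $c(w)\geq\theta$ for all $w\in\cW$. Then every section of a sufficiently divisible multiple of $K_\theta+L$ on $\bmm_g$ defines a holomorphic pluricanonical form on any smooth projective model of $X$. In particular, $\kappa(X)\geq\kappa(\mm_g,K_\theta+L)$.
\end{theorem}

\begin{proof}
Let $\xi$ be a non-zero section of $m(K_\theta+L)$. We have
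$$K_\theta=(K_{\bmm_g}+\delta)-(1-\theta)\delta_0-4\delta_1-\sum_{i\geq 2}\delta_i.$$
On $\Def(C)$ we can therefore write $\xi=h\,(\Omega\otimes\eta_C)^{\otimes m}$, where $\eta_C$ generates $L$ and $h$ is holomorphic. The function $h$ is divisible by $t_p^{m(1-\theta)}$ for non-separating nodes $p$, and by $t_p^{m\gamma_p}$ for separating ones. As $1-\theta\geq\frac12$, Proposition \ref{valuation} gives
$$A_v(\xi)\geq 1\ \text{ for } v\neq\ord_{\Delta_0},\qquad A_v(\xi)\geq 1-\theta\ \text{ for } v=\ord_{\Delta_0}.$$

Let $w$ be a divisorial valuation of $\CC(X)$. If it is trivial on $\CC(\cM_g)$, it has a centre on the smooth variety $X$, where $\xi$ is regular, so $A_w(\xi)\geq 1$. Otherwise $w$ restricts to $e\cdot v$ and we apply Lemma \ref{orders}. If $v\neq\ord_{\Delta_0}$, then $A_w(\xi)\geq e\geq 1$. If $v=\ord_{\Delta_0}$ and $e\geq 2$, then $A_w(\xi)\geq 2(1-\theta)\geq 1$. Finally, if $w\in\cW$, then $A_w(\xi)\geq(1-\theta)+\theta=1$.
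\end{proof}

To produce sections, we use the Brill--Noether divisor for odd $g$ and the Petri divisor for even $g$, see \cite{HM} and \cite[Theorems 1 and 2]{EH}. They provide an effective $\QQ$-divisor
$$D_g\equiv s_g\lambda-\delta_0-\sum_{i\geq 1}c_i\delta_i,\qquad c_i\geq\tfrac72,$$
where $s_g=6+\frac{12}{g+1}$ for odd $g$, and $s_g=\frac{6k^2+13k+1}{k(k+1)}$ for $g=2k$. Thus
\begin{equation}\label{slopes}
s_4=\tfrac{17}{2},\quad s_5=8,\quad s_6=\tfrac{47}{6},\quad s_7=\tfrac{15}{2},\quad s_g<\tfrac{15}{2}\ \ (g\geq 8),\quad s_g<7\ \ (g\geq 13).
\end{equation}

\begin{corollary}\label{half}
If $c(w)\geq\frac12$ for all $w\in\cW$, then $\kappa(X)=3g-3$.
\end{corollary}

\begin{proof}
We have $K_{1/2}\geq\frac32D_g+(13-\frac32s_g)\lambda$, and $13-\frac32s_g\geq\frac14$. Since $\lambda$ is big and $L$ is nef, $K_{1/2}+L$ is big. Now apply Theorem \ref{extension} and easy addition.
\end{proof}

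\section{The monodromy of a family of abelian varieties}

Let $f:X\rightarrow U$ be a family of abelian varieties of dimension $n$, and let $\rho$ be the monodromy representation of $\Mod_g$ on the fibre $V_\ZZ$ of $R^1f_*\ZZ$. We put $V:=V_\ZZ\otimes\QQ$. All Dehn twists $T_a$ along non-separating curves $a$ are conjugate, and they represent the local monodromy around $\Delta_0$.

\begin{proposition}\label{nonunipotent}
If $\rho(T_a)$ is not unipotent, then $c(w)\geq\frac12$ for all $w\in\cW$.
\end{proposition}

\begin{proof}
Fix $w\in\cW$ and take $W\subset X'$ as in Lemma \ref{orders}. We restrict the family to a general small disc transverse to $\Delta_0$, with coordinate $t$, and polarize it by a K\"ahler form $\varpi$ on $X'$ representing an ample class. Choose $M$ such that $\rho(T_a)^M$ is unipotent, and put $t=\tau^M$.

The group $\mu_M$ acts on the canonical extension $\mathcal E$ of $f_*\Omega^1_{X/U}$ over the $\tau$-disc. Choose a frame of eigenvectors $\beta_1,\ldots,\beta_n$. There are rational numbers $0\leq q_j<1$ such that the forms $\alpha_j:=t^{-q_j}\beta_j$ are single-valued on the punctured $t$-disc. The canonical extension of $R^1f_*\CC\otimes\OO$ is an extension of $\mathcal E^\vee$ by $\mathcal E$, and $\mu_M$ acts on its central fibre through the semisimple part of the monodromy. Hence the eigenvalues of $\rho(T_a)$ are the $2n$ numbers $\exp(\pm2\pi iq_j)$.

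The norms of the $\beta_j$ grow at most logarithmically, so
$$\int_{X_t}i\,\alpha_j\wedge\bar\alpha_j\wedge\varpi^{n-1}=O\bigl(|t|^{-2q_j}|\log|t||^{N}\bigr)$$
for some $N$. Near a general point of $W$ we have coordinates $(t,z_1,\ldots,z_n)$, because $e=1$. By the mean value inequality, the coefficients of $\alpha_j$ with respect to $dz_1,\ldots,dz_n$ are $o(|t|^{-1})$. They therefore extend holomorphically across $W$. Since $\beta_1\wedge\cdots\wedge\beta_n=t^{\sum q_j}\alpha_1\wedge\cdots\wedge\alpha_n$ generates $L$, we conclude that
$$c(w)\geq q_1+\cdots+q_n.$$
(The right-hand side is the base change conductor of \cite{Ch}.)

It remains to bound this sum, for which we use a familiar determinant argument. Let $\zeta\neq 1$ be an eigenvalue of $\rho(T_a)$, of order $\nu$ and multiplicity $k$. If $\zeta=-1$, then some $q_j$ equals $\frac12$ and we are done. Suppose that $\nu\geq 3$. Cutting along $a$ gives a surface of genus $g-1\geq 3$ with two boundary components. Its mapping class group is perfect \cite[\S 5.1]{FM}, and maps to the centralizer of $T_a$, with a boundary twist mapping to $T_a$. This group acts on the generalized $\zeta$-eigenspace with trivial determinant, so $\zeta^k=1$ and $k\geq\nu$. Exactly $k$ indices $j$ satisfy $\exp(2\pi iq_j)\in\{\zeta,\zeta^{-1}\}$, and each of them has $q_j\geq 1/\nu$. Thus $\sum q_j\geq 1$.
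\end{proof}

\begin{proposition}\label{unipotent}
If $\rho(T_a)$ is unipotent, then $X\cong A\times\Pc_g^{d_1}\times_U\cdots\times_U\Pc_g^{d_r}$ for some abelian variety $A$ and some $r\geq 0$.
\end{proposition}

\begin{proof}
Put $N_a:=\rho(T_a)-1$ for each non-separating curve $a$. A unipotent local monodromy $T$ of a variation of weight one satisfies $(T-1)^2=0$, see \cite[Theorem 6.1]{S}. For disjoint $a$ and $c$, both $T_a$ and $T_aT_c$ are local monodromies. This gives
\begin{equation}\label{disjoint}
N_a^2=0,\qquad N_aN_c=0\quad\text{if } a\cap c=\emptyset.
\end{equation}
By Deligne's semisimplicity theorem \cite[4.2.6]{D} we have $V=V^{\mathrm{inv}}\oplus V'$, where $V'$ has no trivial summand. The image of each $N_a$ lies in $V'$.

Let $c_0,\ldots,c_{2g}$ be the Humphries curves, whose twists generate $\Mod_g$ \cite[\S 4.4]{FM}. The curves $c_1,\ldots,c_{2g}$ form a chain, and $c_0$ meets $c_4$ once and is disjoint from the others. Write $N_j:=N_{c_j}$. In view of (\ref{disjoint}), the braid relation between the twists along $c_1$ and $c_2$ reads
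$$N_1+N_1N_2N_1=N_2+N_2N_1N_2.$$
The image of this operator lies in $\im N_1\cap\im N_2$. By (\ref{disjoint}) it is killed by every $N_j$, so it lies in $V^{\mathrm{inv}}\cap V'=0$. All pairs of curves meeting once are equivalent under $\Mod_g$, hence
$$N_jN_kN_j=-N_j\quad\text{whenever $c_j$ meets $c_k$ once}.$$
For such a pair, $N_j:\im N_k\rightarrow\im N_j$ is an isomorphism with inverse $-N_k$.

Let $H_\ZZ$ be the first homology of the surface, put $H:=H_\ZZ\otimes\QQ$, and normalize the intersection form so that $T_c(x)=x+\langle x,c\rangle c$. The intersection graph of the $c_j$ is a tree. We can therefore choose a vector space $F$ and isomorphisms $\iota_j:F\rightarrow\im N_j$ such that
$$N_j\iota_k=\langle c_k,c_j\rangle\,\iota_j\quad\text{for all } j,k.$$
If $\sum x_kc_k=0$ in $H$, then the image of $\sum x_k\iota_k$ is killed by every $N_j$, so it is zero. Thus $c_k\otimes\phi\mapsto\iota_k(\phi)$ defines an equivariant map $H\otimes F\rightarrow V'$. It is surjective because $V'=\sum\im N_j$. As $H$ is irreducible, $V'\cong H^{\oplus r}$ for some $r$.

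The splitting holds over $\ZZ$. Indeed, $c_1,\ldots,c_{2g}$ is a basis of $H_\ZZ$, and products of the $N_j$ along the chain act on $H_\ZZ$ as the maps $\pm\langle\,\cdot\,,c_k\rangle c_j$. These span $\mathrm{End}(H_\ZZ)$, and the products act as zero on $V^{\mathrm{inv}}$. So the matrix ring $\mathrm{End}(H_\ZZ)$ acts on $V_\ZZ$, with its unit acting as the projection onto $V'$. It follows that $V_\ZZ\cong V_\ZZ^{\mathrm{inv}}\oplus H_\ZZ^{\oplus r}$.

Identify $H$ with the first cohomology of the universal curve. By the theorem of the fixed part \cite[4.1.2]{D}, the spaces $V^{\mathrm{inv}}$ and $\mathrm{Hom}(H,V)^{\mathrm{inv}}$ are constant Hodge structures, and $H\otimes\mathrm{Hom}(H,V)^{\mathrm{inv}}\rightarrow V$ is an injective morphism of variations. Both $H$ and $V$ have types $(1,0)$ and $(0,1)$, so $\mathrm{Hom}(H,V)^{\mathrm{inv}}$ has type $(0,0)$. The decomposition of $V_\ZZ$ is thus one of variations of Hodge structure. By \cite[4.4.3]{D}, the abelian scheme $\mathcal A:=\mathrm{Aut}^0(X/U)$ is isomorphic to $A\times(\Pc^0_g)^r$, the power being taken over $U$.

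Finally, $X$ is a torsor under $\mathcal A$. Its class is torsion, because this is so over the generic point and a rational section of a torsor under an abelian scheme extends over a smooth base. Hence $X$ is induced by a torsor under $\mathcal A[m]$ for some $m$, and this finite torsor extends to $\bM_g$ by purity. Torsors under $A[m]$ are trivial, since $\Mod_g$ is perfect. Every torsor under $\Pc_g^0$ over $\bM_g$ is isomorphic to some $\Pc_g^d$, by \cite[Theorem 1]{QMa}; see also \cite[Theorem 24]{HR}. This finishes the proof.
\end{proof}

\noindent\emph{Proof of Theorem \ref{main}.} If $\rho(T_a)$ is unipotent, apply Proposition \ref{unipotent}. If it is not, apply Proposition \ref{nonunipotent} and Corollary \ref{half}. \hfill$\Box$

\smallskip
The theorem has content even for isotrivial families.

\begin{corollary}\label{galois}
For $g\geq 4$, every connected finite \'etale Galois cover of $\bM_g$ of degree greater than one is of general type.
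\end{corollary}

\begin{proof}
Let $U'\rightarrow U$ be the restriction of the cover, with group $G$, and let $G$ permute the factors of a product $A$ of $\#G$ copies of an elliptic curve. The family $X:=(U'\times A)/G$ has finite non-trivial monodromy, so it is not a product as in Theorem \ref{main}. Therefore $\kappa(U')=\kappa(U'\times A)\geq\kappa(X)=3g-3$.
\end{proof}

\begin{remark}\label{genus3}
Theorem \ref{main} fails for $g=3$, even for families over the whole stack $\bM_3$. Apply the construction just used to the cover given by level $2$ structures, with $G=\mathrm{Sp}_6(\mathbb F_2)$. The moduli space of genus $3$ curves with a level $2$ structure is birational to the space of seven ordered points in $\PP^2$ \cite{DO}, so it is rational. The resulting family is uniruled and has finite non-trivial monodromy.
\end{remark}

\section{The Kodaira dimension of fibre products of universal Jacobians}

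Let $\bM'_g\subset\bmm_g$ be the complement of the divisors $\Delta_i$ with $i\geq 1$. We set
$$\Lambda_r:=(13+r)\lambda-2\delta_0-6\delta_1-3\sum_{i\geq 2}\delta_i,$$
and let $\kappa^-(g,r)\leq\kappa^+(g,r)$ be the Iitaka dimensions of $\Lambda_r$ computed with sections over $\bmm_g$ and over $\bM'_g$ respectively.

\begin{proposition}\label{sandwich}
Let $X\rightarrow U$ be a family as in Section 2, of Hodge degree $r$. Suppose that $b_0<\frac12$ and that $c(w)=b_0$ for some $w\in\cW$. Then
$$\kappa^-(g,r)\leq\kappa(X)\leq\kappa^+(g,r).$$
\end{proposition}

\begin{proof}
By Lemma \ref{orders}, Theorem \ref{extension} applies with $\theta=b_0$. By (\ref{nef}) we have $b_i<1$ for all $i$, so $K_{b_0}+L\geq\Lambda_r$. This gives the first inequality.

Conversely, a holomorphic $m$-canonical form $\xi$ on a smooth projective model of $X$ comes from a section of $(\omega_U\otimes\lambda^{\otimes r})^{\otimes m}$, which extends over $\bM_g$. For the given $w$ and $v=\ord_{\Delta_0}$, the inequality $A_w(\xi)\geq 1$ says that $A_v(\xi)\geq 1-b_0$. Since $\eta=t^{b_0}\eta_0$, this means that $\xi$ is a regular multiple of $(dt\wedge du\wedge\eta_0)^{\otimes m}$. Thus $\xi$ is a section over $\bM'_g$ of $m(K_{\bmm_g}+r\lambda)$, and this class agrees with $m\Lambda_r$ on $\bM_g'$.
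\end{proof}

\begin{proposition}\label{iitaka}
One has $\kappa^-(g,r)=\kappa^+(g,r)$ in each of the following cases:
\begin{itemize}
\item[(i)] $13+r>2s_g$, when the common value is $3g-3$;
\item[(ii)] $(g,r)=(4,4)$, $(5,3)$ or $(7,2)$, when the common value is $0$;
\item[(iii)] $r=1$ and $g\leq 12$.
\end{itemize}
\end{proposition}

\begin{proof}
We have $\Lambda_r\geq 2D_g+(13+r-2s_g)\lambda$. This proves (i), and also shows that $\kappa^-(g,r)\geq 0$ in case (ii).

For the upper bound in (ii) we use a Grassmannian $B$ with a dominant rational map to $\mm_g$. In genus $4$ it is the linear system $|\OO_{\PP^1\times\PP^1}(3,3)|$. In genus $5$ it is the space of nets of quadrics in $\PP^4$. In genus $7$ it is the space of linear subspaces $\PP^6\subset\PP^{15}$, which cut out the general canonical curve on the spinor tenfold \cite{Mu}. In each case a general line $R\subset B$ is a Lefschetz pencil of very ample curves $C$ on a smooth surface $S$. These curves are $2$-connected \cite{VdV}, so $R\cdot\delta_i=0$ for $i\geq 1$. The formulas $R\cdot\lambda=\chi(\OO_S)+g-1$ and $R\cdot\delta_0=c_2(S)+C^2+4g-4$ give:
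\begin{center}
\begin{tabular}{c|c|c|c|c}
$(g,r)$ & $B$ & $S$ & $R\cdot\lambda$ & $R\cdot\delta_0$\\ \hline
$(4,4)$ & $\PP^{15}$ & $\PP^1\times\PP^1$ & $4$ & $34$\\
$(5,3)$ & $G(3,15)$ & quartic del Pezzo & $5$ & $40$\\
$(7,2)$ & $G(7,16)$ & $K3$ of degree $12$ & $8$ & $60$
\end{tabular}
\end{center}
Thus $R\cdot\Lambda_r=0$ in all three cases. Any two sections of $m\Lambda_r$ over $\bM'_g$ extend to sections of $m\Lambda_r+c\sum_{i\geq 1}\delta_i$ for large $c$. The map $B\dashrightarrow\mm_g$ is defined outside codimension $2$, and the pull-back of this class has degree zero on $R$. As $\mathrm{Pic}(B)=\ZZ$, the pull-back is trivial, so the two sections are proportional. Hence $\kappa^+(g,r)=0$.

In case (iii), take a non-zero section of $m\Lambda_1$ over $\bM'_g$. The closure of its zero divisor in $\cM_g$ has class $14m\lambda-\sum_i\beta_i\delta_i$, with $\beta_0\geq 2m$. By \cite[Theorem 1.1]{FP}, the closure of an effective divisor on $\cM_g$ with class $a\lambda-\sum\beta_i\delta_i$ satisfies $\beta_1\geq 12\beta_0-a$, and $\beta_i\geq(6i+18)\beta_0-(i+1)a$ for $2\leq i\leq 9$. Here $i\leq 6$, so $\beta_i\geq 10m$ for all $i\geq 1$. The section therefore extends to a section of $m\Lambda_1$ over $\bmm_g$.
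\end{proof}

\noindent\emph{Proof of Theorem \ref{products}.} Let $P$ be the fibre product. The canonical extension of the Hodge bundle of the universal curve is the Hodge bundle of $\bmm_g$, so $L=r\lambda$ and $b_0=0$. Over the general point of $\Delta_0$, the product of the Picard varieties of degrees $d_1,\ldots,d_r$ of the irreducible nodal curves extends $P$ to a smooth morphism. Its fibres are torsors under a power of the generalized Jacobian, so its relative canonical bundle is the pull-back of $\lambda^{\otimes r}$. The special fibre defines a valuation $w\in\cW$ with $c(w)=0$, and Proposition \ref{sandwich} applies to $P$.

By (\ref{slopes}) and Proposition \ref{iitaka}, this settles all pairs except those with $r=1$ and $g\leq 12$, and the pairs $(4,2)$, $(4,3)$, $(5,2)$, $(6,2)$. For $r=1$ and $g=10,11,12$, the Kodaira dimension is $0$, $19$, $33$ respectively, by \cite[Corollary C]{CMKV}.

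In all the remaining cases $\cM_{g,rg}$ is unirational. Indeed, $\cM_{g,n}$ is unirational for $g\leq 6$ and $n\leq 12$ (\cite{Log}, \cite{CF}), and $\cM_{g,g}$ is unirational for $7\leq g\leq 9$ \cite{FV}. Choose non-zero integers $k_{ij}$ with $\sum_{j=1}^gk_{ij}=d_i$, and consider the map
$$\cM_{g,rg}\dashrightarrow P,\qquad [C,(x_{ij})]\mapsto\Bigl[C,\ \Bigl(\OO_C\bigl(\textstyle\sum_jk_{ij}x_{ij}\bigr)\Bigr)_{1\leq i\leq r}\Bigr].$$
Its differential along the fibres is invertible at a general point, because $g$ general points span the canonical space of $C$. The map is thus dominant, and $P$ is unirational. \hfill$\Box$

\section{The Kodaira dimension of families of Calabi--Yau varieties}

\noindent\emph{Proof of Theorem \ref{cy}.} We keep the notation of Section 2, and first show that $r\geq 1$. The Kodaira--Spencer map of $f$ is non-zero on some tangent vector to $U$. On a fibre, contraction with a volume form identifies $H^1(T)$ with $H^1(\Omega^{n-1})$. By Griffiths' curvature formula \cite{G}, the curvature of $\cL$ is therefore semipositive, and positive on this vector. The complement of $U$ in the Satake compactification of $\cM_g$ has codimension at least $2$, so there is a complete curve in $U$ tangent to the vector. On this curve $\cL=\lambda^{\otimes r}$ has positive degree. As $\lambda$ is nef, $r\geq 1$.

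Suppose that $b_0\geq 1$. By (\ref{nef}) we have $\frac1{b_0}L\geq 10\lambda-\delta_0-2\sum_{i\geq 1}\delta_i$, and so
$$K_0+\frac1{b_0}L\ \geq\ 23\lambda-3\delta_0-7\delta_1-4\sum_{i\geq 2}\delta_i\ \geq\ 3D_g+(23-3s_g)\lambda.$$
For $g\geq 7$ we have $3s_g\leq\frac{45}{2}$, so this class is big. Adding the nef class $(1-\frac1{b_0})L$ shows that $K_0+L$ is big. Theorem \ref{extension} with $\theta=0$ gives $\kappa(X)=3g-3$.

Now suppose that $b_0<1$. If $c(w)\geq\frac12$ for all $w\in\cW$, then $\kappa(X)=3g-3$ by Corollary \ref{half}. Otherwise some $w\in\cW$ has $0\leq c(w)<\frac12$. Since $c(w)\in b_0+\ZZ$, it follows that $c(w)=b_0<\frac12$. Proposition \ref{sandwich} then applies both to $X$ and to a fibre product of $r$ universal Jacobians. By (\ref{slopes}), every pair $(g,r)$ with $g\geq 7$ and $r\geq 1$ is covered by Proposition \ref{iitaka}. Therefore
$$\kappa(X)=\kappa^-(g,r)=\kappa^+(g,r)=\kappa(g,r).$$
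The last assertion of the theorem follows from the table in Theorem \ref{products}. \hfill$\Box$

\begin{remark}
Both alternatives in Theorem \ref{cy} occur for each $g$ and $r$. The fibre product of $r$ universal Jacobians has Kodaira dimension $\kappa(g,r)$. Its fibre product with one of the isotrivial families in the proof of Corollary \ref{galois} has the same Hodge degree and non-unipotent monodromy around $\Delta_0$, so its Kodaira dimension is $3g-3$.
\end{remark}

\end{document}
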